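\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Regular Lax pairs of $q$-Painlev\'e equations: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lax pair with a rational $q$-difference spectral problem can be replaced by one whose spectral matrix is a polynomial with constant term $I$ and scalar leading coefficient. The compatible deformations are exactly the same. For each of the surface types $A_4^{(1)}$, $A_5^{(1)}$, $A_6^{(1)}$, $A_7^{(1)}$, $A_7^{(1)\prime}$, we also construct one regular spectral problem for all $q$-Painlev\'e equations on the surface. The sizes are $2$, $2$, $3$, $4$, $2$, respectively.
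\end{abstract}
\keywords{Discrete Painlev\'e equation; Lax pair; Mellin transform; affine Weyl group}
\maketitle

\section{Introduction}
This paper shows that the irregular singularities of a $q$-difference Lax pair can always be removed. As an application, we obtain regular Lax pairs for the degenerate $q$-Painlev\'e equations in Sakai's classification \cite{Sakai}.

Throughout, $q\in\bbC^\ast$ is not a root of unity. We call a spectral problem
\begin{equation}\label{eq:spectral}
 \phi(qx)=A(x)\phi(x)
\end{equation}
{\it regular} if $A=A_0+A_1x+\dots+A_dx^d$, and each of $A_0$, $A_d$ is invertible, is diagonalizable over an algebraic closure, and has no two eigenvalues with ratio $q^m$, $m\in\bbZ\setminus\{0\}$. Carmichael's series solutions \cite{Car} then exist at $0$ and $\infty$. We allow equal eigenvalues, since they do not obstruct these series.

Joshi and Nakazono \cite{JN} found one regular $2\times2$ problem for three equations on the $A_5^{(1)}$-surface. The problems obtained earlier by degeneration \cite{Murata} have singular $A_0$ or $A_d$. It was suggested in \cite{JN} that the degenerate equations may nevertheless have regular Lax pairs, and that one problem may serve all equations on the $A_5^{(1)}$-surface. We prove the first statement for every system that has a Lax pair at all. We prove the second for each of the following surfaces.
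\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Type of surface&$A_4^{(1)}$&$A_5^{(1)}$&$A_6^{(1)}$&$A_7^{(1)}$&$A_7^{(1)\prime}$\\
\hline
Size of the regular problem&2&2&3&4&2\\
\hline
\end{tabular}
\end{center}

\subsection{The $q$-Painlev\'e equations}\label{sub:systems}
A $q$-Painlev\'e equation on a surface is the action of an element of infinite order in the group of symmetries that fix the step size. In our normalization the step size is $q^2$. Three examples are
\begin{subequations}\label{eq:qP}
\begin{align}
 A_6^{(1)}:\quad&\overline{f}\underline{f}=t\,\frac{1+f}{f},&&\overline{\overline{t}}=q^2t,\label{eq:qP6}\\
 A_7^{(1)\prime}:\quad&\overline{f}\underline{f}=t^2\,\frac{(1+f)^2}{(t+f)^2},&&\overline{t}=q^2t,\label{eq:qP7p}\\
 A_7^{(1)}:\quad&\overline{f}\underline{f}=t\,\frac{1+f}{f^2},&&\overline{t}=q^2t,\label{eq:qP7}
\end{align}
\end{subequations}
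where the bars denote forward and backward steps. The last one is $q$-P$_{\rm I}$. For each surface we now give a field $K$, a subfield $K_0$ of parameters, and a group $G$ of automorphisms of $K$ preserving $K_0$.

For the last four surfaces, put
\begin{equation}\label{eq:A}
 A=L(u_0,v_0)L(u_1,v_1)L(u_2,v_2),\qquad
 L(u,v)=\begin{pmatrix}ux&1\\1&vx\end{pmatrix}.
\end{equation}
Multiplying out, one finds
\begin{equation}\label{eq:exchange}
 L(u,v)L(u',v')=L(\rho u',v'/\rho)\,L(u/\rho,\rho v),\qquad \rho=\frac{u+v'}{u'+v}.
\end{equation}
We use the following operations on the three pairs $(u_i,v_i)$.
\begin{itemize}
\item $s_i$ ($i=1,2$) applies \eqref{eq:exchange} to the factors $i-1$ and $i$.
\item $\pi$ replaces the pairs by $(qu_2,qv_2)$, $(u_0,v_0)$, $(u_1,v_1)$.
\item $r$ interchanges $u_i$ and $v_i$ for all $i$.
\item $T_{\rm IV}$ applies \eqref{eq:exchange} three times to obtain
\begin{equation}\label{eq:T4}
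 L(qb,0)A=T_{\rm IV}(A)L(b,0),\qquad
 b=\frac{u_0u_1u_2-q^{-1}v_0v_1v_2}{u_0u_1+u_0v_2+v_1v_2}.
\end{equation}
\end{itemize}
Let $R$ be $\pi$ followed by $s_1$, and let $T$ be $s_2$ followed by $\pi$. The four cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|}
\hline
Surface&Specialization&Generators of $G$\\
\hline
$A_5^{(1)}$&none&$s_1,\ s_2,\ \pi,\ r,\ T_{\rm IV}$\\
$A_6^{(1)}$&$v_0=0$&$s_2,\ R$\\
$A_7^{(1)\prime}$&$u_0=v_0=0$&$s_2,\ R,\ r$\\
$A_7^{(1)}$&$v_0=v_1=0$&$T$\\
\hline
\end{tabular}
\end{center}
Here $K$ is the field of rational functions of the remaining $u_i,v_i$, and
\[
 K_0=\bbC(u_0v_0,\,u_1v_1,\,u_2v_2,\,u_0u_1u_2).
\]

For the $A_4^{(1)}$-surface, take variables $\alpha_j,Y_j$ ($j\in\bbZ$) with
\begin{equation}\label{eq:Y}
 \alpha_{j+5}=\alpha_j/q,\qquad Y_{j+5}=Y_j,\qquad Y_jY_{j+1}=1+Y_{j+3}.
\end{equation}
Put $K_0=\bbC(\alpha_1,\dots,\alpha_5)$, $K=K_0(Y_3,Y_4)$ and $a_j=\alpha_{j-1}^2/\alpha_j^2$. The group $G$ is generated by the shift $\sigma$ of all indices by one and by
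\begin{equation}\label{eq:A4s}
 s_j:(\alpha_{j-1},\alpha_j,Y_{j+1},Y_{j+2})\mapsto(\alpha_j,\alpha_{j-1},Y_{j+1}/a_j,a_jY_{j+2}),
\end{equation}
which fixes $\alpha_{j+1},\alpha_{j+2},\alpha_{j+3}$.

A common rescaling of the $u_i,v_i$, or of the $\alpha_j$, only rescales the spectral variable. On the functions invariant under it, $G$ induces the symmetry group of the surface described above (see \S\ref{sub:ident}).

\subsection{Main results}
Let $K$ be any field containing $\bbC$, and let $A\in GL_n(K(x))$. A {\it deformation} is a $\bbC$-linear embedding $w$ of $K$ into a field $\Omega\supseteq K$, for example an automorphism of $K$. It assigns new values to the parameters and dependent variables, and we let it fix $x$. We write $w\in\cL(A)$ if there is $B\in GL_n(\Omega(x))$ with
\begin{equation}\label{eq:compat}
 w(A)B(x)=B(qx)A.
\end{equation}
This is the compatibility condition of \eqref{eq:spectral} with $w(\phi)=B\phi$. Thus $\cL(A)$ consists of all deformations having a Lax pair with spectral matrix $A$. We use the same terms when another number, called the {\it base}, replaces $q$ in \eqref{eq:spectral}.

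\begin{theorem}\label{thm:general}
For every field $K\supseteq\bbC$, every $n\ge1$ and every $A\in GL_n(K(x))$, there is a square matrix polynomial over $K$,
\begin{equation}\label{eq:hatA}
 \hat A=I+\hat A_1x+\dots+\hat A_{d-1}x^{d-1}+\kappa I\,x^d,\qquad\kappa\in K^\ast,
\end{equation}
such that $\cL(\hat A)=\cL(A)$, both with base $q$.
\end{theorem}

No genericity, irreducibility or non-resonance is assumed. The size of $\hat A$ is in general larger than $n$. For the five surfaces it is possible to keep the size small.

\begin{theorem}\label{thm:painleve}
For each surface in \S\ref{sub:systems} there is a regular matrix $\hat A$ over $K$, of the size given in the first table, with the following properties.
\begin{enumerate}
\item[(i)] $G\subset\cL(\hat A)$.
\item[(ii)] If $w'\in\cL(\hat A)$ agrees with $w\in G$ on $K_0$, then $w'=w$, except that $w'=r\circ w$ is also possible on the $A_7^{(1)\prime}$-surface.
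\end{enumerate}
The base is $q$ when the size is $2$, and a rational power of $q$ otherwise. For $A_5^{(1)}$ and $A_7^{(1)\prime}$ the matrix is \eqref{eq:A}, and for $A_4^{(1)}$ it is \eqref{eq:A4hat}.
\end{theorem}

Part (ii) says that, once the motion of the parameters is prescribed, compatibility forces the $q$-Painlev\'e equation. No form of $B$ is assumed. The theorems are proved in \S\ref{sub:proof1} and \S\ref{sec:painleve}, respectively.

\begin{remark}\rm
The $A_8^{(1)}$-surface has a finite symmetry group and carries no equation. For the remaining multiplicative types $A_0^{(1)},\dots,A_3^{(1)}$, Lax pairs are given in \cite{JS,Sakai2,Yamada}, and arbitrary directions are treated by Rains \cite[\S12]{Rains}. We do not reprove these results. Together with the two theorems, they give regular Lax pairs on every multiplicative surface that carries an equation.
\end{remark}

\subsection{Background}
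Joshi and Roffelsen \cite{JR} used the regularity of the problem in \cite{JN} to solve its Riemann--Hilbert problem. The method of \cite{JN} was carried over to the $A_4^{(1)}$-surface in \cite{JNS}, where the leading coefficient is singular. Higher-order systems were studied in \cite{Nak}. Up to a scalar factor, the matrices \eqref{eq:hatA} are regular in the stronger sense of Etingof \cite{Etingof}.

The realization of Weyl groups by exchanging and rotating factors is due to Kajiwara, Noumi and Yamada \cite{KNY2}. For $A_5^{(1)}$, Theorem \ref{thm:painleve}(i) combines it with \cite{JN}. Our matrix for $A_7^{(1)\prime}$ is a symmetric case of that of Jimbo and Sakai \cite{JS}, in line with the folding transformations of \cite{BS}. The factors we use for $A_4^{(1)}$ are Lax matrices of the discrete Schwarzian KdV equation; compare the reduction to $q$-P$_{\rm VI}$ in \cite{OKQ}.

Theorem \ref{thm:general} follows Katz's strategy \cite{Katz} of alternating rank-one twists with integral transforms. Such transforms for $q$-difference systems were developed by Sakai and Yamaguchi \cite{SY} and, geometrically, by Rains \cite{Rains}. The closest to ours is the $q$-middle Laplace transform of Adachi and Nobukawa \cite{AN}. It is defined for systems with simple poles, and they apply it to Murata's problem for $A_4^{(1)}$. The change of slopes in Lemma \ref{lem:move} is modelled on polygon mutation (see \cite{BGMS}). The set $\Delta$ in \S\ref{sub:mellin} is a form of the invariant of Brookes and Groves \cite{BG}, and singular orbits are the finite singularities of van Hoeij \cite{vH}. We have not found Theorem \ref{thm:general}, or regular Lax pairs for $A_4^{(1)}$, $A_6^{(1)}$ and $A_7^{(1)}$, in the literature.

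\subsection{Plan of the paper}
In \S\ref{sec:general}, we remove the irregular singularities one slope at a time and prove Theorem \ref{thm:general}. In \S\ref{sec:painleve}, we treat the five surfaces. Remaining questions are stated in \S\ref{sec:conclusion}.

\section{Regularization of Lax pairs}\label{sec:general}
\subsection{Difference modules}
In this section, we fix notation and recall the theory of slopes.

A {\it module} with variable $x$, shift $y$ and base $q$ is a nonzero finite-dimensional $K(x)$-space $V$ with an additive bijection $y$ such that $y(f(x)v)=f(qx)y(v)$. A basis, written as a column $\phi$, gives a matrix by $y\phi=A\phi$. The basis $B\phi$ gives $B(qx)AB^{-1}$. Hence $w\in\cL(A)$ means that the two modules over $\Omega(x)$ obtained from $V$ by the inclusion and by $w$ are isomorphic. We denote them by $V$ and $w(V)$, and put $\cL(V)=\cL(A)$. We write
\[
 V\approx V'\quad\text{if}\quad\cL(V)=\cL(V').
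\]
The bases of $V$ and $V'$ may differ. In the lemmas, $q$ denotes the base of the module at hand.

We use five elementary operations, where $N\ge1$ and $h\in K(x)^\ast$.
\begin{itemize}
\item The {\it twist} $hV$ has shift $h(x)y$.
\item The {\it inversion} has variable $1/x$ and base $1/q$.
\item The {\it iterate} has shift $y^N$ and base $q^N$.
\item The {\it pull-back} has variable $t$, where $x=t^N$, and its base is a chosen $N$-th root of $q$.
\item The {\it push-forward} is $V$ regarded over $K(x^N)$, with base $q^N$.
\end{itemize}
The inversion and the twists by $h\in\bbC(x)^\ast$ preserve $\cL$. The last three operations can only enlarge it.

Let $\xi\in\{0,\infty\}$, with valuation $\ord_\xi$ and local ring $\cO_\xi\subset K(x)$. A {\it lattice at $\xi$} is the $\cO_\xi$-span of a basis. A rational number $s$ is a {\it slope} of an operator $\sum c_j(x)y^j$ at $\xi$ if $\min_j(\ord_\xi c_j+js)$ is attained at least twice. The slopes of $V$ are those of the minimal annihilating operators of its elements. We use the following standard facts; see \cite{Sauloy} and, for general coefficient fields, \cite[Ch.~14]{Ked}.
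\begin{enumerate}
\item[(N1)] The set of slopes at $\xi$ is finite and nonempty. It is the set of slopes of the minimal operator of any cyclic vector.
\item[(N2)] The twist adds $\ord_\xi h$ to the slopes. The iterate and the pull-back multiply them by $N$, and the push-forward divides them by $N$.
\item[(N3)] The only slope at $\xi$ is $0$ if and only if some lattice $\Lambda$ at $\xi$ satisfies $y\Lambda=\Lambda$.
\end{enumerate}
We call $V$ {\it scalar at $\xi$} if, for some $\kappa\in K^\ast$ and $e\in\bbZ$, the operator $(\kappa x^e)^{-1}y$ preserves a lattice at $\xi$ and induces the identity modulo the maximal ideal. If $\kappa x^e=1$, we call $V$ {\it trivial at $\xi$}. Both properties pass to iterates and pull-backs.

For a nonzero $a$ in an algebraic closure of $K$, we call $V$ {\it nonsingular along} the orbit $aq^{\bbZ}$ if
\begin{equation}\label{eq:long}
 A(q^mx)A(q^{m-1}x)\cdots A(q^{-m}x)
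\end{equation}
is finite and invertible at $x=a$ for all large $m$. For large $m$, a change of basis multiplies \eqref{eq:long} on both sides by matrices that are finite and invertible at $a$. So the definition depends only on $V$, and there are finitely many singular orbits. Taking block triangular matrices, we obtain two further facts.
\begin{enumerate}
\item[(S1)] If $V$ is nonsingular along an orbit, so are its subquotients.
\item[(S2)] If $A$ has entries in $K[x^{\pm1}]$ and $A(a)=0$, then every nonzero subquotient is singular along $aq^{\bbZ}$. Indeed, \eqref{eq:long} then vanishes at $a$ in every basis.
\end{enumerate}
A {\it stable lattice} is the $K[x^{\pm1}]$-span $\Lambda$ of a basis such that $y\Lambda\subset\Lambda$. We call $V$ {\it admissible} if it has a stable lattice and, over every extension of $K$, each nonzero subquotient has a singular orbit. The modules in (S2) are admissible.

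\subsection{Operations that preserve the deformations}
In this section, we give conditions under which the elementary operations leave $\cL$ unchanged.

\begin{lemma}\label{lem:normal}
Let lattices of $V$ at $0$ and $\infty$ be given. There are $c\in\bbC^\ast$ and $h\in K[x]$, of arbitrarily large degree and with $h(0)=1$, such that:
\begin{enumerate}
\item[(a)] in a common basis of the two lattices, the matrix of $hV$ has entries in $K[x^{\pm1}]$ and vanishes at $c$;
\item[(b)] $hV$ is nonsingular along $\zeta cq^{\bbZ}$ for every root of unity $\zeta\ne1$;
\item[(c)] $hV\approx V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $c$ so that no $\zeta c$, with $\zeta$ a root of unity, lies on a singular orbit. This excludes only countably many values. Let $S$ consist of the singular orbits and $cq^{\bbZ}$.

Let $\Lambda$ be the $K[x^{\pm1}]$-span of any basis, with matrix $A$, and let $\Lambda_a$ be its localization at a point $a\ne0,\infty$. Only finitely many nonsingular orbits contain a pole of $A$ or $A^{-1}$. At the points $a$ of these orbits, replace $\Lambda_a$ by $(y^m\Lambda)_a$, which is independent of $m$ for large $m$. Then $y$ maps the new lattice at $qa$ onto the new lattice at $a$. By nonsingularity, only finitely many lattices have changed. At $0$ and $\infty$, take the given lattices. Since $K[1/(x-c)]$ is a principal ideal domain, one basis generates the chosen lattices at all points of $\mathbb{P}^1$ except $c$. Apart from $0$ and $\infty$, its matrix $A'$ has poles only on $S$.

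Distinct conjugates over $K$ lie on distinct orbits, because they have the same norm. So there is $P\in K[x]$ with $P(0)=1$ that has one simple zero on each orbit in $S$ and no other zero. Put
\[
 h=\prod_{|j|\le m}P(q^jx)^m.
\]
For large $m$, the matrix $hA'$ has entries in $K[x^{\pm1}]$ and vanishes at all zeros of $P$. Thus $S$ is exactly the set of singular orbits of $hV$, and (a) and (b) hold.

Let $w$ belong to $\cL(V)$ or to $\cL(hV)$. Since $w(c)=c$, in both cases the zeros of $w(P)$ and $P$ lie on the same orbits. Their irreducible factors, normalized at $0$, therefore correspond under shifts $x\mapsto q^jx$. Hence $w(h)/h=g(qx)/g(x)$ with $g\in\Omega(x)^\ast$. So $w(V)\cong V$ if and only if $w(hV)\cong hV$.
\end{proof}

Note that $hV$ is admissible and has the same slopes at $0$ as $V$. Its slopes at $\infty$ can be made as negative as we wish.

\begin{lemma}\label{lem:cover}
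{\rm(a)} Every push-forward of the module $hV$ of Lemma \ref{lem:normal} is $\approx V$.

{\rm(b)} If $V$ is trivial at $0$, then all its iterates and pull-backs are $\approx V$.
\end{lemma}
\begin{proof}
(a) Put $U=hV$, with matrix $A$. The pull-back of its push-forward is $\bigoplus_{\zeta^N=1}U_\zeta$, where $U_\zeta$ has matrix $A(\zeta x)$. If $w$ is compatible with the push-forward, then $w(U)$ embeds in this sum. Along $cq^{\bbZ}$, every nonzero quotient of $w(U)$ is singular by (S2). Along the same orbit, every submodule of $U_\zeta$, $\zeta\neq1$, is nonsingular by (S1). Hence $w(U)$ embeds in $U_1=U$, and the ranks are equal.

(b) Take $A$ with $A(0)=I$. There is a unique formal series $\Phi=I+O(x)$ with $\Phi(qx)=A\Phi$. Equation \eqref{eq:compat} says that $w(\Phi)^{-1}B\Phi$ is invariant under $x\mapsto qx$, that is, constant. An iterate has the same $\Phi$, and so gives the same condition. For a pull-back, the condition is $B(t)=w(\Phi)(t^N)\,C\,\Phi(t^N)^{-1}$ with $C$ constant. This forces $B$ to be a function of $t^N$.
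\end{proof}

\subsection{The Mellin transform}\label{sub:mellin}
In this section, we exchange the roles of the variable and the shift.

Let $\cD$ be the $K$-algebra generated by $x^{\pm1},y^{\pm1}$ with $yx=qxy$. For $0\ne\nu\in\mathbb{Q}^2$, give $x^iy^j$ the weight $i\nu_1+j\nu_2$. For a $\cD$-module $M$, define a union of rays $\Delta(M)$ as follows: $\nu\notin\Delta(M)$ if each element of $M$ is annihilated by an element of $\cD$ having exactly one term of least weight.

\begin{lemma}\label{lem:delta}
Let $M$ be a $\cD$-submodule of $V$ that spans $V$ over $K(x)$.
\begin{enumerate}
\item[(a)] $(1,s)\in\Delta(M)$ if and only if $s$ is a slope at $0$. Likewise, $(-1,s)\in\Delta(M)$ if and only if $s$ is a slope at $\infty$.
\item[(b)] $(0,-1)\notin\Delta(M)$ if and only if each element of $M$ lies in a stable lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) These weights extend to $K(x)[y^{\pm1}]$. The parts of least weight lie in $\cD$ and are multiplicative, and a product in $\cD$ is a monomial only if both factors are. The annihilators of $v$ are the left multiples of its minimal operator, and denominators can be cleared. So $v$ has an annihilator of the required kind exactly when $s$ is not a slope of its minimal operator. This condition is unchanged when $v$ is multiplied by an element of $K(x)^\ast$, and every $v\in V$ has such a multiple in $M$.

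(b) For $\nu=(0,-1)$, an annihilator of the required kind amounts to a relation $y^mv=\sum_{0\le j<m}c_jy^jv$ with $c_j\in K[x^{\pm1}]$. It exists exactly when $\sum_{j\ge0}K[x^{\pm1}]y^jv$ is finitely generated. This holds if $v$ lies in a stable lattice. Conversely, the sum of these modules, for $v$ and for a basis contained in $M$, is a stable lattice.
\end{proof}

Let $V$ have a stable lattice $\Lambda$ with basis $\phi$ and matrix $A$. Put
\[
 V^\natural=\bigcup_{m\ge0}y^{-m}\Lambda,\qquad \cM V=K(y)\otimes_{K[y^{\pm1}]}V^\natural .
\]
Consider the $\cD$-module with generators $\phi$ and relations $y\phi=A\phi$. Each of its elements is a power of $y$ times a $K[x^{\pm1}]$-combination of the generators, so this module is $V^\natural$. Each generator has a nonzero annihilator, so $\cM V$ has finite dimension over $K(y)$. We give $\cM V$ the variable $y$, the shift $x$ and the base $1/q$. By Lemma \ref{lem:delta}(b),
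\begin{equation}\label{eq:down}
 (0,-1)\notin\Delta(V^\natural).
\end{equation}

\begin{lemma}\label{lem:mellin}
$V^\natural$ is the smallest $\cD$-submodule that spans $V$. If $V$ is admissible, then $V^\natural$ embeds in $\cM V$ as the smallest $\cD$-submodule that spans $\cM V$, and $\cM V\approx V$.
\end{lemma}
\begin{proof}
A spanning submodule contains $f(x)\Lambda$ for some polynomial $f\neq0$. Hence it contains $y^{-m}f(x)\Lambda\supset f(q^{-m}x)\Lambda$. For large $m$, the polynomials $f(x)$ and $f(q^{-m}x)$ are coprime in $K[x^{\pm1}]$. So the submodule contains $\Lambda$, and therefore $V^\natural$.

Let $V$ be admissible. Suppose that a subquotient of $V^\natural$ contains an element $v\neq0$ annihilated by a nonzero polynomial in $y$. Then $\cD v$ is finitely generated over $K[x^{\pm1}]$. Its $K[x]$-torsion is a $\cD$-module of finite dimension over $K$, and taking determinants in $yx=qxy$ shows that this torsion is zero. Thus $\cD v$ is free over $K[x^{\pm1}]$, and $y$ is bijective on it. Then $K(x)\otimes\cD v$ is a nonzero subquotient of $V$ without singular orbits, a contradiction.

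It follows that $V^\natural$ embeds in $\cM V$. If a $\cD$-submodule $M$ spans $\cM V$, then $V^\natural/(V^\natural\cap M)$ is $K[y]$-torsion, hence zero. This proves the second assertion.

All these constructions commute with embeddings of $K$. By minimality, an isomorphism $w(V)\cong V$ or $w(\cM V)\cong\cM V$ restricts to an isomorphism $w(V^\natural)\cong V^\natural$. Conversely, the latter induces both of the former.
\end{proof}

\subsection{Removal of a slope}
In this section, we combine two Mellin transforms with a twist.

\begin{lemma}\label{lem:move}
Let $k\ge1$ be an integer. Let $V$ be admissible, with negative slopes at $\infty$ and with slopes at $0$ in $[-1/k,0]$. Then $W=(1-y)^k\cM V$ is admissible, and $V^\natural\subset W^\natural$. The module $\cF_kV=\cM W$ has variable $z=(1-y)^kx$, shift $y$ and base $q$, and $\cF_kV\approx V$. Moreover:
\begin{enumerate}
\item[(a)] each of its nonzero slopes at $0$ is $s/(1+ks)$ for a slope $s\ne-1/k$ of $V$ at $0$;
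\item[(b)] each of its slopes at $\infty$ is $s'/(1-ks')$ for a slope $s'$ of $V$ at $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We always write the weight of $y$ second. By Lemma \ref{lem:delta}(a) and \eqref{eq:down}, the set $\Delta(V^\natural)$ is contained in the rays through $(0,1)$, $(1,s)$ and $(-1,s')$. In particular, it omits $(-1,0)$.

Apply Lemma \ref{lem:delta}(b) to $V^\natural\subset\cM V$, with $x$ and $y$ interchanged. It shows that each element of $V^\natural$ lies in a stable lattice of $\cM V$. Such a lattice is also stable for the shift $z$ of $W$, and the matrix of $z$ vanishes at $y=1$. Hence $W$ is admissible and $V^\natural\subset W^\natural$. By Lemma \ref{lem:mellin},
\[
 V\approx\cM V\approx W\approx\cM W.
\]

The twist leaves the slopes at $y=0$ unchanged and lowers those at $y=\infty$ by $k$. In terms of Lemma \ref{lem:delta}(a), it fixes the rays with $\nu_2>0$, and sends $(\nu_1,\nu_2)$ to $(\nu_1+k\nu_2,\nu_2)$ when $\nu_2<0$. Also $(-1,0)\notin\Delta(W^\natural)$, by \eqref{eq:down} applied to $W$. So $\Delta(W^\natural)$ is contained in the rays through
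\[
 (0,1),\qquad(1,0),\qquad(1+ks,\,s),\qquad(-1+ks',\,s').
\]
The ray with $s=-1/k$ is now vertical. Applying Lemma \ref{lem:delta}(a) to $W^\natural\subset\cM W$ gives (a) and (b).
\end{proof}

\begin{lemma}\label{lem:scalar}
In Lemma \ref{lem:move}, let $k=1$, and let $V$ have the matrix $x^{-1}(A_0+\dots+A_dx^d)$ with $A_0$ invertible and $d\ge2$. Then $\cF_1V$ is trivial at $0$. If $A_d=\kappa I\neq0$, then the $d$-th iterate of the pull-back of $\cF_1V$ by $z=t^d$ is scalar at $\infty$.
\end{lemma}
\begin{proof}
Let $\phi$ be the basis, and put $\psi_j=x^j\phi$. The entries of these columns lie in $V^\natural\subset W^\natural\subset\cF_1V$. From $z=(1-y)x$ and $y\psi_0=\sum_{i=0}^dA_i\psi_{i-1}$ we get
\begin{equation}\label{eq:psi}
 y\psi_j=\psi_j-z\psi_{j-1},\qquad
 (A_0+zI)\psi_{-1}=\psi_0-\sum_{i=1}^dA_i\psi_{i-1}.
\end{equation}
So the $K(z)$-span $U$ of the entries of $\psi_0,\dots,\psi_{d-1}$ is a submodule. The $K(y)$-span of $U\cap W^\natural$ in $W$ contains the entries of $\phi$ and is preserved by $x^{\pm1}$, so it is $W$. By minimality, $W^\natural\subset U$. Hence $U=\cF_1V$.

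The $\cO_0$-span of the same entries is thus a lattice. By \eqref{eq:psi}, it contains the entries of $\psi_{-1}$, and $y$ acts on it as the identity modulo $z$.

Now let $A_d=\kappa I$, and let $p$ be the base of the pull-back. Put $\chi_j=t^{-j}\psi_j$, and let $\Gamma$ be the lattice at $\infty$ spanned by the entries of $\chi_0,\dots,\chi_{d-1}$. Modulo $t^{-1}\Gamma$, Equations \eqref{eq:psi} give
\[
 t^{1-d}y\chi_j\equiv-p^{-j}\chi_{j-1}\quad(0\le j<d),\qquad\chi_{-1}\equiv-\kappa\chi_{d-1}.
\]
Hence $(t^{1-d}y)^d$ acts on $\Gamma/t^{-1}\Gamma$ as a nonzero scalar. This operator is a constant multiple of $t^{d(1-d)}y^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sub:proof1}
Let $V$ be the module with matrix $A$. Each step below replaces $V$ by a module $\approx V$.

{\it Step 1.} Twist by a power of $x$ so that all slopes at $0$ are $\le0$. Suppose that the least one is $-N/k$, with $N,k\ge1$. Apply Lemma \ref{lem:normal}, push forward by $N$ using Lemma \ref{lem:cover}(a), and apply Lemma \ref{lem:normal} again. The module is now admissible, its slopes at $\infty$ are negative, and its least slope at $0$ is $-1/k$. Apply $\cF_k$. By Lemma \ref{lem:move}, the slopes at $0$ remain $\le0$, and the number of negative ones decreases. The number of slopes at $\infty$ does not increase. After finitely many rounds, the only slope at $0$ is $0$.

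{\it Step 2.} Invert and repeat Step 1. Now the only slope at $0$ is $0$, and there is only one slope at $\infty$.

{\it Step 3.} By (N3) and Lemma \ref{lem:normal}, we may assume that $V$ is admissible, that its matrix is a polynomial with invertible constant term, and that its slope at $\infty$ is less than $-1$. Replace $V$ by $\cF_1(x^{-1}V)$. By Lemmas \ref{lem:move} and \ref{lem:scalar}, this module is trivial at $0$ and has one slope at $\infty$. By Lemma \ref{lem:cover}(b), we may pass to an iterate for which that slope is an integer.

{\it Step 4.} Invert, and twist by a power of $x$. The module now has only the slope $0$ at $0$, and it is scalar at $\infty$. Apply Lemma \ref{lem:normal} to the two lattices that exhibit these properties. We obtain a matrix $A_0+\dots+A_dx^d$ with $A_0$ invertible, $A_d$ scalar and $d\ge2$. Replace $V$ by $\cF_1(x^{-1}V)$, and then pull back and iterate as in Lemma \ref{lem:scalar}. By Lemma \ref{lem:cover}(b), this preserves $\cL$. The result is trivial at $0$ and scalar at $\infty$.

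{\it Step 5.} We have inverted twice, so the base is $q^N$ for some integer $N\ge1$. Pull back to base $q$, using Lemma \ref{lem:cover}(b). A last application of Lemma \ref{lem:normal} gives a matrix of the form \eqref{eq:hatA}. \qed

\section{The Lax pairs of the degenerate $q$-Painlev\'e equations}\label{sec:painleve}
\subsection{The symmetry groups}\label{sub:ident}
In this section, we identify the actions of \S\ref{sub:systems} with the known representations of the symmetry groups.

For $A_4^{(1)}$, put $f_1^{(j)}=a_jY_j/a_{j+2}$. Then \eqref{eq:Y} and \eqref{eq:A4s} become Tsuda's representation of $\langle s_0,\dots,s_4,\sigma\rangle$, in the form given in \cite[\S2]{JNS}.

For $A_5^{(1)}$, use the variables of \cite{JN}, which satisfy $a_0a_1a_2=q$ and $f_0f_1f_2=\lambda^2$. Up to a common factor, take the three pairs to be
\[
 q\Bigl(\frac{\lambda}{f_2},\frac{f_2}{\lambda}\Bigr),\qquad
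 a_0a_2\Bigl(\frac{\lambda}{f_0},\frac{f_0}{\lambda}\Bigr),\qquad
 a_0\Bigl(\frac{\lambda}{f_1},\frac{f_1}{\lambda}\Bigr).
\]
The spectral matrix of \cite{JN} is then ${\rm i}\diag(1,{\rm i})^{-1}A\diag(1,{\rm i})$, and \eqref{eq:T4} is its Lax pair for $q$-P$_{\rm IV}$. Further, $\pi$ rotates the indices, $r$ inverts $\lambda$ and the $f_i$, and
\[
 s_i(f_{i\pm1})=f_{i\pm1}\left(\frac{a_i+f_i}{1+a_if_i}\right)^{\pm1}.
\]
These generate the representation of $\widetilde W((A_2+A_1)^{(1)})$ in \cite{KNY1}.

For the other three surfaces we compare with \cite[\S3.1]{BGM}. For $A_6^{(1)}$, the cluster variables there are
\[
 (\eta_1,\dots,\eta_5)=\Bigl(\frac{u_1}{v_2},\frac{qu_2}{u_1},\frac{v_1}{u_2},\frac{u_0}{v_1},\frac{qv_2}{u_0}\Bigr),\qquad\eta_1\cdots\eta_5=q^2.
\]
Indeed, $R$ sends them to
\[
 \Bigl(\eta_4(1+\eta_5),\ \frac{\eta_1}{1+\eta_5^{-1}},\ \frac{\eta_2}{1+\eta_5^{-1}},\ \eta_5^{-1},\ \eta_3(1+\eta_5)\Bigr).
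\]
The map $s_2$ sends $(\eta_1,\eta_3)$ to $(\eta_3^{-1},\eta_1^{-1})$ and multiplies $\eta_4,\eta_5$ by $(1+\eta_1)/(1+\eta_3^{-1})$. These are the elements called $T$ and $s_0$ in \cite{BGM}. The other simple reflection is $Rs_2R^{-1}$, and the remaining generator there inverts the step size. With $f=\eta_5$ and $t=\eta_3\eta_5/\eta_4$, the map $R$ gives \eqref{eq:qP6}.

For $A_7^{(1)\prime}$, the cluster variables are $\eta_1,\eta_2,\eta_3$ and $qv_2/v_1$. They are permuted cyclically by $R$, and $r$ acts on them as $R^2$. The time evolution is $s_2$ followed by $R$, which gives \eqref{eq:qP7p} with $f=\eta_1$ and $t=\eta_1\eta_3$.

For $A_7^{(1)}$, the generator $T$ gives \eqref{eq:qP7} with $f=u_1/v_2$ and $t=u_0^2u_1^2/(qu_2v_2^3)$.

\subsection{The $2\times2$ Lax pairs}
In this section, we give for each surface a $2\times2$ matrix $A$ with $G\subset\cL(A)$. The automorphisms in $\cL(A)$ form a group, so it suffices to treat generators.

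For the matrix \eqref{eq:A}, put $J=L(0,0)$. Equation \eqref{eq:compat} holds for $s_i$, $\pi$, $r$, $T_{\rm IV}$ with
\[
 B=I,\qquad L(u_2,v_2),\qquad J,\qquad L(b,0),
\]
respectively. Hence it holds for $R$ and $T$ as well. The constant term of $A$ is $J$, with eigenvalues $\pm1$. For $A_5^{(1)}$, the leading coefficient is $\diag(u_0u_1u_2,v_0v_1v_2)$. For $A_7^{(1)\prime}$ it is $J\diag(u_1u_2,v_1v_2)$, whose eigenvalues have ratio $-1$. So $A$ is regular in these two cases.

For $A_4^{(1)}$, take the column vectors
\[
 e_1=\binom10,\quad e_2=\binom11,\quad e_3=\binom01,\quad e_4=\binom1{-Y_4},\quad e_5=\binom{-Y_3}1,
\]
with indices modulo $5$. Writing $[i,j]=\det(e_i,e_j)$, we have
\[
 Y_j=\frac{[j+3,j+4]\,[j+2,j]}{[j+2,j+3]\,[j+4,j]}.
\]
Let $P_j$ be the projector onto $e_j$ along $e_{j+1}$, so that $P_jP_{j+1}=0$. Put
\begin{equation}\label{eq:A4}
 A^\circ=H_1H_2H_3H_4H_5,\qquad H_j=I-\alpha_j^2x^2P_j.
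\end{equation}
Any five vectors with the same cross-ratios $Y_j$ give a constant conjugate of $A^\circ$. In particular, $\sigma(A^\circ)$ is a constant conjugate of $H_1(x)^{-1}A^\circ H_1(x/q)$, so $\sigma\in\cL(A^\circ)$.

Next, if $e_2$ is replaced by $(1,z)^{\sf T}$, then
\[
 H_1H_2=I-x^2\begin{pmatrix}\alpha_1^2+\alpha_2^2&-\alpha_1^2/z\\ \alpha_2^2z&0\end{pmatrix}.
\]
This is unchanged by $(\alpha_1,\alpha_2,z)\mapsto(\alpha_2,\alpha_1,z/a_2)$, which sends $(Y_3,Y_4)$ to $(Y_3/a_2,a_2Y_4)$. Hence $s_2\in\cL(A^\circ)$. The other $s_j$ are conjugate to $s_2$ under $\sigma$.

It remains to make $A^\circ$ regular. Its term of degree $6$ is a multiple of $P_1P_3P_5$, which has only a $(1,2)$ entry. Only $P_2P_4$ contributes to the coefficient of $x^4$ in the $(2,1)$ entry, and this coefficient is $\beta=-\alpha_2^2\alpha_4^2/Y_1$. Put $\alpha=\alpha_1\cdots\alpha_5$. Since $\det A^\circ=\prod(1-\alpha_j^2x^2)$, the coefficient of $x^6$ in the $(1,2)$ entry is $\alpha^2/\beta$. Therefore the terms of degree $6$ cancel in
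\begin{equation}\label{eq:A4hat}
 A=U(qx)A^\circ U(x)^{-1},\qquad U(x)=\begin{pmatrix}1&q^{-1/2}\alpha x/\beta\\0&1\end{pmatrix}.
\end{equation}
The coefficient of $x^5$ is upper triangular, with diagonal entries $q^{1/2}\alpha$ and $-q^{-1/2}\alpha$. Their ratio $-q$ is not a power of $q$, and $A(0)=I$. So $A$ is regular, and $\cL(A)=\cL(A^\circ)\supset G$.

\subsection{The compatibility conditions}
In this section, we prove property (ii) for the five $2\times2$ matrices. Replacing $w'$ by $w'\circ w^{-1}$ reduces it to the following lemma.

\begin{lemma}\label{lem:unique}
Let $A$ be \eqref{eq:A} or \eqref{eq:A4hat}. If $w\in\cL(A)$ fixes $K_0$ pointwise, then $w$ is the identity, or $w=r$ on the $A_7^{(1)\prime}$-surface.
\end{lemma}
\begin{proof}
Let $B$ satisfy \eqref{eq:compat}. The matrices $A$ and $w(A)$ have the same determinant, whose zeros lie on distinct orbits. Suppose that $a$ and $q^ja$, $j\ge0$, are the first and last poles of $B$ on an orbit. Then \eqref{eq:compat} forces $\det A$ to vanish at both $a/q$ and $q^ja$, which is impossible. So $B$ is a Laurent polynomial. Since $A(0)=w(A)(0)\in\{I,J\}$, its lowest exponent $m$ satisfies $q^m=\pm1$, so $m=0$. The same applies to $B^{-1}$. Hence both are polynomials, and $\det B$ is constant.

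Let $B_mx^m$ be the leading term of $B$. Then $w(A_d)B_m=q^mB_mA_d$. In the three regular cases, $w(A_d)$ and $A_d$ have the same eigenvalues, so $m=0$. For $A_6^{(1)}$ and $A_7^{(1)}$, we have $w(A_d)=A_d=\diag(u_0u_1u_2,0)$. If $m>0$, then $B_m$ has only a $(2,2)$ entry, and the same is true of the leading coefficient of $B^{-1}$. But the latter is proportional to the adjugate of $B_m$, a contradiction. Thus $B$ is always constant.

For $A_5^{(1)}$, $A_6^{(1)}$ and $A_7^{(1)}$, the matrix $B$ commutes with $J$ and with a nonscalar diagonal matrix. So $B$ is scalar and $w(A)=A$. For $A_7^{(1)\prime}$, we have $B=b_0I+b_1J$. The diagonal entries of $A$ are odd in $x$ and the others are even, so each summand satisfies \eqref{eq:compat}. Hence $w(A)$ is $A$ or $JAJ=r(A)$.

Now $A$ and the parameters determine the factors. Indeed, at $x=(u_2v_2)^{-1/2}$ the kernel of $A$ is spanned by $(1,-u_2x)^{\sf T}$, and this gives the last factor. We remove it and repeat. What finally remains is $I$, $J$, $L(u_0,0)$ or $L(u_0,0)L(u_1,0)$, whose entries display the remaining variables.

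For $A_4^{(1)}$, the matrix $w(U)^{-1}BU$ relates $A^\circ$ to $w(A^\circ)$. It is even in $x$, by the proof of Lemma \ref{lem:cover}(b). Its $(2,2)$ entry then shows that $B$ is upper triangular. So $w(U)^{-1}BU$ has degree at most one, and is constant. Finally, $A^\circ$ determines the five lines. The line of $e_1$ is the image of the leading coefficient. The line of $e_5$ is the kernel at $x=1/\alpha_5$, which gives $H_5$, and we continue in the same way. Hence $w(Y_j)=Y_j$.
\end{proof}

This proves Theorem \ref{thm:painleve} for $A_4^{(1)}$, $A_5^{(1)}$ and $A_7^{(1)\prime}$.

\subsection{The $A_6^{(1)}$- and $A_7^{(1)}$-surfaces}
In this section, we regularize the two remaining matrices with control of the size.

\begin{lemma}\label{lem:size}
Let $n\ge3$ and $p^n=1/q$. Let $C$ be a $2\times2$ matrix over $K[x]$, with base $q$, such that $C(0)$ is invertible, $C_{12}\ne0$ and
\[
 \deg C_{11}=n-1>\deg C_{22},\qquad\deg\det C=n-2.
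\]
Let $\theta_1,\dots,\theta_{n-2}$ be the zeros of $\det C$, put $\theta_0=1$, and assume $\theta_i/\theta_j\notin p^{\bbZ}$ for $i\ne j$. Then there is a regular $n\times n$ matrix $\hat A$ with base $p$ such that $\cL(C)\subset\cL(\hat A)$. Every $w\in\cL(\hat A)$ that fixes $\det C$ lies in $\cL(C)$.
\end{lemma}
\begin{proof}
If $y\phi=C\phi$, the first entry of $\phi$ has the minimal operator
\[
 y^2-\bigl(C_{11}(qx)+gC_{22}(x)\bigr)y+g\det C,\qquad g=C_{12}(qx)/C_{12}(x).
\]
Its slopes at $\infty$ are $1$ and $1-n$. Let $V$ be the module with matrix $(1-x)C$, and let $\Lambda$ be the stable lattice spanned by its basis. Then $V$ is admissible, and $\Delta(V^\natural)$ is contained in the rays through $(0,1)$, $(\pm1,0)$ and $(-1,-n)$. Thus $\cL(\cM V)=\cL(C)$. The only slopes of $\cM V$ are $0$ at $y=0$ and $-1/n$ at $y=\infty$.

By (N3), the two generators of $\Lambda$ lie in an $x$-invariant lattice at $y=0$. So the localization $\Lambda_0$ of the $K[y]$-module $\Lambda$ at $y=0$ is an $x$-invariant lattice. The Smith normal form of $(1-x)C$ gives
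\[
 \Lambda_0/y\Lambda_0=\Lambda/y\Lambda\cong K[x]/(x-1)\oplus K[x]/\bigl((x-1)\det C\bigr).
\]
Hence $\cM V$ has rank $n$. If $E(y)$ is its matrix in a basis of $\Lambda_0$, then $E(0)$ is diagonalizable, with eigenvalues $1,1,\theta_1,\dots,\theta_{n-2}$.

The minimal operator of a nonzero $e\in\cM V$ has only the slope $-1/n$ at $\infty$. It is therefore $x^n+\sum_{j<n}c_j(y)x^j$, where $c_0$ has a simple pole at $\infty$ and the other $c_j$ are finite there. Pull back by $y=t^n$. The vectors $(t^{-1}x)^je$, $0\le j<n$, span a lattice at $\infty$. Modulo $t^{-1}$, the operator $t^{-1}x$ acts on it with characteristic polynomial $Z^n-\mu$ for some $\mu\ne0$. Its eigenvalues are distinct, and their ratios are roots of unity. Applying Lemma \ref{lem:normal} to the pull-back, with this lattice and the one spanned by $\Lambda_0$, we obtain a regular $\hat A$ with
\[
 \cL(\hat A)=\cL(E(t^n))\supset\cL(C).
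\]

Let $w$ fix $\det C$, and let $B(t)$ relate $E(t^n)$ to $w(E)(t^n)$. Split $B$ according to the exponent of $t$ modulo $n$. Each part satisfies the same equation. If a nonzero part has order $m$ at $t=0$, then $p^m$ is a ratio of eigenvalues of $E(0)$, so $m=0$. Hence $B$ is a function of $t^n$, and $w\in\cL(E)=\cL(C)$.
\end{proof}

For $A_7^{(1)}$, the matrix \eqref{eq:A} has $\deg A_{11}=3$, $\deg A_{22}=1$, $A(0)=J$ and $\det A=u_2v_2x^2-1$. Lemma \ref{lem:size} applies with $n=4$, and Lemma \ref{lem:unique} gives (ii).

For $A_6^{(1)}$, put $X=x^{-2}$, $\kappa=u_0u_1u_2$ and $D=\diag(1,x)$. Then
\[
 \tilde A:=D(qx)\frac{A}{\kappa x}D(x)^{-1}=\frac{\diag(1,q)}{\kappa X}\,\ell_0\ell_1\ell_2,\qquad
 \ell_i=\begin{pmatrix}u_i&X\\1&v_i\end{pmatrix}.
\]
This defines a module $\tilde V$ with variable $X$ and base $q^{-2}$. We have $s_2(\tilde A)=\tilde A$. Since $R(\kappa)=q\kappa$, we also have $R(\tilde A)\ell_2(X)=\ell_2(q^{-2}X)\tilde A$. Thus $G\subset\cL(\tilde V)$. Conversely, an element of $\cL(\tilde V)$ that fixes $K_0$ lies in $\cL(A)$.

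The only slope of $\tilde V$ at $X=\infty$ is $-1/2$, so $\tilde V$ is irreducible over every extension of $K$. It is singular along the orbit of $u_1v_1$, where $\det\tilde A$ vanishes. Hence it is admissible. The matrix $\ell_0$ is invertible over $K[X^{\pm1}]$, so the defining relations of $\tilde V^\natural$ can be written as
\[
 \kappa\begin{pmatrix}0&X/q\\1&-u_0/q\end{pmatrix}y\phi=\ell_1\ell_2\phi.
\]
Since $Xy=q^2yX$, they are equivalent to $X\phi=C(y)\phi$, where
\[
 C(y)=\begin{pmatrix}1&q\kappa y-u_1-v_2\\0&1\end{pmatrix}
 \begin{pmatrix}-u_1u_2&0\\ \kappa y-u_2-v_1&-q^{-1}\kappa u_0y-v_1v_2\end{pmatrix}.
\]
Thus $C$ is a matrix of $\cM\tilde V\approx\tilde V$, with base $q^2$. It has $C_{12}\neq0$, $\deg C_{11}=2$, $\deg C_{22}=1$ and
\[
 \det C=q^{-1}\kappa^2y+u_1v_1u_2v_2\in K_0[y].
\]
Lemma \ref{lem:size} applies with $n=3$, and Lemma \ref{lem:unique} again gives (ii). This completes the proof of Theorem \ref{thm:painleve}. \qed

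\section{Concluding remarks}\label{sec:conclusion}
We have shown that irregularity at $0$ and $\infty$ depends on the chosen $q$-difference Lax pair and is never forced by the nonlinear equation. On each of the five degenerate surfaces, all equations share one regular spectral problem of size at most four.

Two questions are not settled here. We have not proved that the sizes $3$ and $4$ are the least possible for $A_6^{(1)}$ and $A_7^{(1)}$. Also, our matrices for these two surfaces and for $A_4^{(1)}$ have a repeated eigenvalue at the origin, and we have not determined when simple eigenvalues can be achieved at both ends.

\begin{thebibliography}{99}
\bibitem{AN} S. Adachi and T. Nobukawa, $q$-middle Laplace transform and its applications, arXiv:2610.29490.
\bibitem{BGM} M. Bershtein, P. Gavrylenko and A. Marshakov, Cluster integrable systems, $q$-Painlev\'e equations and their quantization, arXiv:1711.02063.
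\bibitem{BGMS} M. Bershtein, P. Gavrylenko, A. Marshakov and M. Semenyakin, Cluster reductions, mutations, and $q$-Painlev\'e equations, arXiv:2411.00325.
\bibitem{BS} M. Bershtein and A. Shchechkin, Folding transformations for $q$-Painlev\'e equations, preprint (2021).
\bibitem{BG} C. J. B. Brookes and J. R. J. Groves, Modules over crossed products of a division ring by an abelian group I, J. Algebra 229 (2000).
\bibitem{Car} R. D. Carmichael, The general theory of linear $q$-difference equations, Amer. J. Math. 34 (1912).
\bibitem{Etingof} P. Etingof, Galois groups and connection matrices of $q$-difference equations, Electron. Res. Announc. Amer. Math. Soc. 1 (1995).
\bibitem{vH} M. van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations, J. Pure Appl. Algebra 139 (1999).
\bibitem{JS} M. Jimbo and H. Sakai, A $q$-analog of the sixth Painlev\'e equation, Lett. Math. Phys. 38 (1996).
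\bibitem{JN} N. Joshi and N. Nakazono, Lax pairs of discrete Painlev\'e equations: $(A_2+A_1)^{(1)}$ case, arXiv:1503.04515.
\bibitem{JNS} N. Joshi, N. Nakazono and Y. Shi, Lattice equations arising from discrete Painlev\'e systems. II. $A_4^{(1)}$ case, arXiv:1603.09414.
\bibitem{JR} N. Joshi and P. Roffelsen, On the Riemann--Hilbert problem for a $q$-difference Painlev\'e equation, arXiv:1911.05854.
\bibitem{KNY1} K. Kajiwara, M. Noumi and Y. Yamada, A study on the fourth $q$-Painlev\'e equation, J. Phys. A 34 (2001).
\bibitem{KNY2} K. Kajiwara, M. Noumi and Y. Yamada, $q$-Painlev\'e systems arising from $q$-KP hierarchy, Lett. Math. Phys. 62 (2002).
\bibitem{Katz} N. M. Katz, {\it Rigid Local Systems}, Princeton University Press, 1996.
\bibitem{Ked} K. S. Kedlaya, {\it $p$-adic Differential Equations}, Cambridge University Press, 2010.
\bibitem{Murata} M. Murata, Lax forms of the $q$-Painlev\'e equations, J. Phys. A 42 (2009).
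\bibitem{Nak} N. Nakazono, Higher-order generalizations of the $A_6^{(1)}$- and $A_4^{(1)}$-surface type $q$-Painlev\'e equations, arXiv:2304.03467.
\bibitem{OKQ} C. M. Ormerod, P. H. van der Kamp and G. R. W. Quispel, Discrete Painlev\'e equations and their Lax pairs as reductions of integrable lattice equations, arXiv:1209.4721.
\bibitem{Rains} E. M. Rains, The birational geometry of noncommutative surfaces, arXiv:1907.11301.
\bibitem{Sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001).
\bibitem{Sakai2} H. Sakai, Lax form of the $q$-Painlev\'e equation associated with the $A_2^{(1)}$ surface, J. Phys. A 39 (2006).
\bibitem{SY} H. Sakai and M. Yamaguchi, Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, arXiv:1410.3674.
\bibitem{Sauloy} J. Sauloy, La filtration canonique par les pentes d'un module aux $q$-diff\'erences et le gradu\'e associ\'e, Ann. Inst. Fourier 54 (2004).
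\bibitem{Yamada} Y. Yamada, Lax formalism for $q$-Painlev\'e equations with affine Weyl group symmetry of type $E_n^{(1)}$, arXiv:1004.1687.
\end{thebibliography}
\end{document}
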